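\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\led}{led}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inv}{inv}

\title{Exact order invariance and sharp order sensitivity\\
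of the generalized Rosenblatt transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To apply the Rosenblatt transform to observations in a partially ordered
space, one must extend the partial order to a total order. Covington and
Miller showed that the extension is immaterial when the conditional
ambiguity, the reference mass incomparable with the observation, vanishes.
They proved the converse under a CDF-separation hypothesis. We
characterize invariance without that hypothesis, and we determine the
exact range of each output coordinate over all extensions. Zero ambiguity
is not necessary in general, even for one uniform observation. We then
make the characterization quantitative. For a partial order represented
by $d$ real functions, the largest mean change in the output is at least
$1/d$ times the mean ambiguity, and this constant is optimal for every
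$d\ge2$. Conditionally on the preceding observations, the optimal constant
has order $1/\log d$. The proof shows that the least reversal ratio of a
finite poset of dimension, width, or size at most $d$ has order
$1/\log d$, answering a question of Brightwell and Keller.
\end{abstract}

\section{Introduction}

The transform of \citet{rosenblatt} evaluates each coordinate of a random
vector at its conditional CDF given the earlier coordinates. With
randomization at atoms \citep{brockwell,ruschendorf}, it produces
independent uniform variables whenever the data follow the reference law,
so a model can be checked by testing for uniformity. \citet{cm} carry this
construction to countable products of standard Borel spaces. Their
\emph{extended generalized Rosenblatt transform} (EGRT) needs a total
order on every component. Usually the problem supplies only a partial
order, such as edge inclusion for graphs, and the analyst has to choose an
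extension.

Their component-order invariance theorem addresses when this choice
matters. The \emph{conditional ambiguity} $\Delta_k$ is the conditional
reference probability of the values incomparable with the $k$-th
observation. If every $\Delta_k$ vanishes, all admissible extensions give
the same transform. The converse is obtained under \emph{CDF separation},
which assumes that a fixed countable set of extensions detects positive
ambiguity under each conditional law. This leaves open what invariance
means in general, and whether a transform that is nearly invariant must
have small ambiguity. Our answers come in three parts.

\begin{enumerate}[label=(\roman*)]
\item \emph{Invariance without CDF separation (Section~\ref{sec:inv}):}
The EGRT is invariant if and only if no two mutually incomparable Borel
sets both receive positive conditional probability, apart from a null set
of histories. More precisely, the range of the $k$-th output over all
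extensions equals an \emph{effective ambiguity} $\Delta_k^*\le\Delta_k$.
It can happen that $\Delta_k^*=0$ and $\Delta_k=1$, so CDF separation
cannot simply be deleted from the earlier theorem. For dominated
conditional laws we identify the only obstruction.

\item \emph{Sharp sensitivity bounds (Section~\ref{sec:bounds}):}
If the partial order is represented by $d$ functions, the largest mean
change in the $k$-th output lies between $\E\Delta_k/d$ and $\E\Delta_k$.
Both constants are optimal. Conditionally on the history, and in
particular for a single component, the factor $1/d$ improves to order
$1/\log d$, which is again optimal.

\item \emph{The reversal ratio (Section~\ref{sec:rr}):}
Every finite poset of dimension at most $d$ has two linear extensions that
disagree on a fraction at least $1/(1120\log_2(4d))$ of its incomparable
pairs. This is the main ingredient of the logarithmic bound in (ii). It
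also holds for fractional dimension.
\end{enumerate}

The proofs are collected in the supplement, whose sections are numbered
S1--S4.

\subsection{Related work}

The closest statistical results are those of \citet{cm}, recalled in
Section~\ref{sec:setup}. They also show that CDF separation for all laws
amounts to representability of the partial order by countably many Borel
functions. Related questions about Borel order dimension are studied by
\citet{rx}; our separation argument for analytic sets is of a kind that
is standard in that area. The order behind $\Delta_k^*$ is generated by a
countable dense lattice of down-sets. This device is borrowed from the
treatment of commutative subspace lattices by \citet{arveson}.

On a finite space with the uniform law, the mean change in the output is
a rescaled Spearman footrule. \citet{dg} proved that the footrule is
within a factor of two of the number of reversed pairs. \citet{fr}
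introduced the maximum of this number over two linear extensions, and
\citet{bk} called its ratio to the number of incomparable pairs the
\emph{reversal ratio}. They showed that its infimum over posets of
dimension at most $d$ lies between $2/d$ and $27/\log d$ for large $d$,
and expected the upper bound to be nearer the truth. They also asked for
a slowly decaying lower bound in terms of width or size. We know of no
subsequent improvement. Theorem~\ref{thm:rr} shows that their upper bound
has the correct order for all three parameters. We use their examples for
the sharpness of the logarithm, and their averaging argument for the
inequality with constant $1/d$.

A logarithm of the size of the poset also occurs in the analogues of
Dilworth's theorem due to \citet{fox} and \citet{fp}. Like the latter, we
treat posets with few comparable pairs separately. In that case we sort
elements by the first random down-set containing them, an idea related to
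the random extensions of \citet{fk} and to min-wise hashing
\citep{broder}.

\section{The transform and its component orders}
\label{sec:setup}

Let $\nu$ be a law on a countable product $\prod_{k\in\cI}\cX_k$ of
standard Borel spaces. Fix a total order $\trianglelefteq$ on $\cI$ with
finite predecessor sets, and versions $Q_k^\nu(z,\cdot)$ of the
conditional law of $X_k$ given the history $X_{\triangleleft k}=z$. Each
$\cX_k$ carries a partial order $\preceq_{p,k}$. A total order $\preceq$
is an \emph{admissible extension} if it contains $\preceq_{p,k}$ and
there is a Borel injection $h:\cX_k\to\R$, called an embedding, with
$x\preceq y\Leftrightarrow h(x)\le h(y)$. We keep the two standing
assumptions of \citet[Section~3.2]{cm}: each $\preceq_{p,k}$ has Borel
graph, and its class $\cE_k$ of admissible extensions is nonempty.

Given $\preceq_k\in\cE_k$ and independent standard uniforms $V_k$, also
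independent of $X$, the EGRT has coordinates
\[
 U_k=Q_k^\nu\bigl(X_{\triangleleft k},\{y:y\prec_k X_k\}\bigr)
     +V_k\,Q_k^\nu\bigl(X_{\triangleleft k},\{X_k\}\bigr).
\]
We write $U'_k$ for the output under a second extension $\preceq'_k$, with
the same $X$ and $V$. The difference $U_k-U_k'$ does not depend on $V$.
Unless another law is indicated, $X\sim\nu$. The symbol $\E_z$ denotes
expectation with the history fixed at $z$ and $X_k\sim Q_k^\nu(z,\cdot)$.
Under $\E_z$ the variable $U_k$ is uniform \citep[Theorem~2.4]{cm}.

The EGRT is \emph{map invariant} if $U=U'$ a.s.\ for any two sequences of
admissible extensions. It is \emph{distributionally invariant} if $U$ and
$U'$ always have the same law under every input law $\mu\ll\nu$. These
properties are equivalent \citep[Lemma~3.1]{cm}.

Let $J_k\subseteq\cX_k^2$ be the set of incomparable pairs, and put
\[
 \Delta_k:=Q_k^\nu\bigl(X_{\triangleleft k},\{y:(X_k,y)\in J_k\}\bigr).
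\]
\citet[Proposition~3.9]{cm} prove that $|U_k-U_k'|\le\Delta_k$ pointwise.
Their Theorem~3.11 states that invariance is equivalent to $\Delta_k=0$
a.s.\ for all $k$, provided that each $\cE_k$ is CDF-separating. This
means that $\cE_k$ has a countable subfamily such that, for every $z$ with
$\E_z\Delta_k>0$, two members of the subfamily give $\E_z|U_k-U_k'|>0$.

Our arguments work with two conditionally independent copies of $X_k$.
Define their joint law, and the set of pairs reversed by two extensions, by
\[
 M_k:=\int Q_k^\nu(z,\cdot)\otimes Q_k^\nu(z,\cdot)\,
      \nu_{\triangleleft k}(dz),
 \qquad
 R_{\preceq,\preceq'}:=\{(x,y):x\prec y,\ y\prec'x\}.
\]
Then $R_{\preceq,\preceq'}\subseteq J_k$ and $\E\Delta_k=M_k(J_k)$. The
inequality of \citet{dg} takes the following form.

\begin{lemma}[Displacement and reversed pairs]
\label{lem:dg}
Let $\preceq,\preceq'\in\cE_k$, $R=R_{\preceq,\preceq'}$, and
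$\eta=Q_k^\nu(z,\cdot)$. Then
\[
 (\eta\otimes\eta)(R)\le\E_z|U_k-U_k'|\le2(\eta\otimes\eta)(R).
\]
Consequently, $M_k(R)\le\E|U_k-U_k'|\le2M_k(R)$.
\end{lemma}

\section{Invariance without CDF separation}
\label{sec:inv}

\subsection{Effective ambiguity}

Any single incomparable pair can be ordered either way by an admissible
extension. An extension may nevertheless be unable to reverse a set of
pairs of positive measure. We therefore enlarge the partial order by the
comparisons that are forced up to null sets.

A \emph{down-set} contains every element below any of its members;
\emph{up-sets} are defined dually. Let $m_k$ be the law of $X_k$, and fix
an embedding $h_0:\cX_k\to(0,1)$ of some admissible extension. The Borel
sets are separable for the pseudometric $m_k(A\triangle B)$. Hence there
is a countable family $\cC_k$ of Borel down-sets that is dense among all
Borel down-sets. We enlarge it to contain $\{h_0<q\}$ for all $q\in\Q$ and
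to be closed under finite unions and intersections.

\begin{definition}[Effective order and effective ambiguity]
Write $x\preceq_{*,k}y$ if every member of $\cC_k$ that contains $y$ also
contains $x$. This is a Borel partial order containing $\preceq_{p,k}$.
With $J_k^*$ its set of incomparable pairs, put
\[
 \Delta_k^*:=Q_k^\nu\bigl(X_{\triangleleft k},\{y:(X_k,y)\in J_k^*\}\bigr)
 \le\Delta_k .
\]
\end{definition}

\begin{theorem}[Exact range of the output]
\label{thm:range}
Any two admissible extensions satisfy $|U_k-U_k'|\le\Delta_k^*$ a.s.
Moreover, there is a countable $\cE_k^0\subseteq\cE_k$ such that, at every
point,
\[
 \sup_{\preceq,\preceq'\in\cE_k^0}|U_k-U_k'|=\Delta_k^* .
\]
\end{theorem}

Thus $\Delta_k^*$ is the smallest random variable that bounds every
$|U_k-U_k'|$ a.s. In particular, up to null sets it does not depend on
$\cC_k$ or $h_0$.

\subsection{A criterion for component-order invariance}

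Whether $\Delta_k^*$ vanishes can be read directly from the original
partial order. Call $A\times B$ an \emph{incomparable rectangle} if $A$
and $B$ are Borel and $A\times B\subseteq J_k$.

\begin{theorem}[Component-order invariance in general]
\label{thm:main}
For every reference law $\nu$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item \textbf{zero effective ambiguity:} $\Delta_k^*=0$ a.s.\ for every $k$;
\item \textbf{null incomparable rectangles:} for every $k$ and every
incomparable rectangle $A\times B\subseteq\cX_k^2$,
\[
 Q_k^\nu(X_{\triangleleft k},A)\,Q_k^\nu(X_{\triangleleft k},B)=0
 \qquad\text{a.s.};
\]
\item the EGRT is \textbf{map invariant};
\item the EGRT is \textbf{distributionally invariant}.
\end{enumerate}
\end{theorem}

The next two examples show, for different reasons, that $\Delta_k^*$ cannot
be replaced by $\Delta_k$.

\begin{example}[Full ambiguity with an invariant transform]
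\label{ex:rational}
Take a single component $(0,1)$ with the uniform law, and let
$x\preceq_py$ if $y-x$ is a nonnegative rational. The usual order is
admissible. Each point is comparable with only countably many others, so
$\Delta=1$. If $A$ and $B$ have positive measure, then $B-A$ contains an
interval \citep{steinhaus}, hence a rational, and $A\times B$ contains a
comparable pair. Condition (ii) holds, and every admissible extension
gives $U=X$ a.s.
\end{example}

\begin{example}[An incomparable pair that moves with the history]
\label{ex:moving}
Let $X_1$ be uniform on $(0,1)$ with the usual order, and let
$X_2=(X_1,\xi)$ for an independent fair bit $\xi$. On $(0,1)\times\{0,1\}$
put $(s,i)\prec_p(t,j)$ if $s<t$ and $i\le j$. The map $(s,i)\mapsto s+i$
embeds an admissible extension, and $\Delta_2=1/2$. If $A\times B$ is an
incomparable rectangle, then $(t,0)\in A$ and $(t,1)\in B$ hold together
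for at most one $t$, because $(s,0)\prec_p(t,1)$ for $s<t$. The same is
true with $A$ and $B$ exchanged. So (ii) holds and the EGRT is invariant.
\end{example}

\subsection{When the two ambiguities agree}

Call a Borel set $C\subseteq\cX_k$ an \emph{essential antichain} if
$m_k(C)>0$ and $(m_k\otimes m_k)$-almost every pair in $C^2$ is
incomparable. Call coordinate $k$ \emph{dominated} if almost all the laws
$Q_k^\nu(z,\cdot)$ have densities with respect to one $\sigma$-finite
measure.

\begin{theorem}[Agreement of the ambiguities]
\label{thm:agree}
We have $\Delta_k^*=\Delta_k$ a.s.\ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item there are countably many real Borel functions $f_n$ such that
$x\preceq_{p,k}y$ if and only if $f_n(x)\le f_n(y)$ for all $n$;
\item coordinate $k$ is dominated and has no essential antichain.
\end{enumerate}
For a dominated coordinate, $\Delta_k=0$ a.s.\ if and only if
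$\Delta_k^*=0$ a.s.\ and there is no essential antichain.
\end{theorem}

Neither condition in (ii) can be omitted. Example~\ref{ex:rational} is
dominated. The second component in Example~\ref{ex:moving} is a union of
two Borel chains, so it has no essential antichain.

\section{Sensitivity to the choice of order}
\label{sec:sens}

\subsection{Sharp bounds in terms of ambiguity}
\label{sec:bounds}

The extensions that approach the supremum in Theorem~\ref{thm:range}
depend on the observation. In testing, the orders are fixed in advance, so
we now ask how far apart two fixed extensions can be on average.

Say that $\preceq_{p,k}$ is \emph{represented by $d$ functions} if the
representation in Theorem~\ref{thm:agree}(i) holds with $f_1,\dots,f_d$.
Examples are the coordinatewise order on $\R^d$ and inclusion of graphs
with $d$ possible edges. Such an order has Borel graph, and it has an
admissible extension by \citet[Theorem~3.3]{cm}.

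\begin{theorem}[Sharp sensitivity bounds]
\label{thm:sens}
Suppose that $\preceq_{p,k}$ is represented by $d\ge2$ functions.
\begin{enumerate}[label=(\roman*)]
\item For every reference law,
\[
 \frac{\E\Delta_k}{d}\le\sup_{\preceq,\preceq'\in\cE_k}\E|U_k-U_k'|
 \le\E\Delta_k .
\]
For each $d$, neither constant can be improved.
\item For every reference law and every history $z$,
\[
 \frac{\E_z\Delta_k}{2240\log_2(4d)}
 \le\sup_{\preceq,\preceq'\in\cE_k}\E_z|U_k-U_k'|\le\E_z\Delta_k .
\]
For all large $d$, some law on the graphs with $d$ possible edges, ordered
by inclusion, has $\E\Delta>0$ and $\sup\E|U-U'|\le30\,\E\Delta/\log d$.
\end{enumerate}
\end{theorem}

The rates differ because in (i) one pair of extensions must serve all
histories. If $X_k$ is independent of its history, the logarithmic bound
holds unconditionally. These lower bounds translate into differences in
power, which quantifies the failure of distributional invariance.

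\begin{corollary}[Sensitivity of power]
\label{cor:power}
In the setting of Theorem~\ref{thm:sens}, let $\delta<\E\Delta_k/(2d)$.
There are two admissible extensions, an input law $\mu$ with
$d\mu/d\nu\le2$, and a threshold $c\in(0,1)$ such that
\[
 \Pr\nolimits_\mu(U_k>c)-\Pr\nolimits_\mu(U_k'>c)>\delta .
\]
If $X_k$ is independent of its history under $\nu$, it suffices that
$\delta<\E\Delta_k/(4480\log_2(4d))$.
\end{corollary}

\subsection{The reversal ratio of a finite poset}
\label{sec:rr}

For a finite poset $P$, let $\inc(P)$ count its unordered incomparable
pairs. For linear extensions $L,L'$, let $\dist(L,L')$ count the unordered
pairs on which they disagree, and let $\led(P)$ be the maximum of
$\dist(L,L')$. If $P$ is not a chain, its reversal ratio is
$\led(P)/\inc(P)$.

The poset has \emph{dimension} at most $d$ if its order is the
intersection of $d$ linear extensions. It has \emph{fractional dimension}
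at most $t$ if some random linear extension puts $x$ before $y$ with
probability at least $1/t$ for every ordered incomparable pair $(x,y)$
\citep{bs}. Both properties pass to subposets. Fractional dimension is at
most dimension, which is at most the \emph{width}, the size of a largest
antichain \citep{dilworth}.

\begin{theorem}[Logarithmic bound on the reversal ratio]
\label{thm:rr}
If a finite poset $P$ has fractional dimension at most $t$, where $t\ge2$,
then
\[
 \inc(P)\le1120\log_2(4t)\,\led(P).
\]
\end{theorem}

\begin{corollary}[The least reversal ratio]
\label{cor:rr}
Fix one of the parameters fractional dimension, dimension, width, or
number of elements. For all large $d$, the infimum of the reversal ratio
over finite posets with that parameter at most $d$ lies between
$1/(1120\log_2(4d))$ and $30/\log d$.
\end{corollary}

To prove Theorem~\ref{thm:rr}, we sort $P$ by the number of elements below
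each point and remove up-sets one at a time. At each step we examine a
window of $r$ elements near the top, with $r$ chosen by a stopping rule.
Either one element lies above a fixed fraction of the window, and moving
its down-set forward reverses order $r^2$ pairs, or the window has few
comparable pairs, and a random reordering reverses order $r^2/\log t$
pairs. The stopping rule ensures that these reversals pay for all the
incomparable pairs lost in the step.

\section{Discussion}

Component-order invariance is governed by incomparable rectangles, and a
set of incomparable pairs can have full measure while all its rectangles
are null. For orders represented by finitely many functions this
distinction disappears, and ambiguity measures order sensitivity up to the
factors in Theorem~\ref{thm:sens}. This has a practical use, because mean
ambiguity is the probability that two conditionally independent draws are
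incomparable. It can be estimated by simulation, with no search over
extensions.

The constant $1/d$ is exact, but the logarithmic bounds are sharp only up
to an absolute factor, which we have not optimized. Theorems~\ref{thm:range}
and~\ref{thm:agree} apply to the L\"owner order, through the functions
$X\mapsto v^\top Xv$ with $v$ rational. Theorem~\ref{thm:sens} does not,
and we leave open the dependence of conditional sensitivity on the size of
the matrices.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\LARGE Supplementary material}\end{center}

\section{Notation}

We work at one coordinate and drop the subscript $k$. We write
$\eta_z=Q_k^\nu(z,\cdot)$. Both marginals of $M$ equal $m$, and $m(N)=0$
implies $\eta_z(N)=0$ for almost every $z$. The down-set and up-set
generated by $A$ under $\preceq_p$ are $\down A$ and $\up A$, and
$\down x:=\down\{x\}$ contains $x$. A real function is \emph{monotone} if
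it is nondecreasing along $\preceq_p$.

If $g$ is a monotone integer-valued Borel function, then $g+h_0$ is a
monotone Borel injection, since $0<h_0<1$. It embeds an admissible
extension, denoted $\preceq^g$, in which $g(x)<g(y)$ implies $x\prec^gy$.

\section{Proofs for Section~\ref{sec:setup}}

\begin{proof}[Proof of Lemma~\ref{lem:dg}]
At the observation $x$,
\[
 |U-U'|\le\eta\{y:(x,y)\in R\}+\eta\{y:(y,x)\in R\}.
\]
Integration gives the upper bound.

For the lower bound, let $(X,V)$ and $(Y,W)$ be independent, each
consisting of a draw from $\eta$ and an independent uniform. Let $(U,U')$
and $(S,S')$ be their outputs under the two orders. If $(X,Y)\in R$, then
$U\le S$ and $S'\le U'$. Comparing $S$ with $U'$, we obtain
$U\le S\le U'$ or $S'\le U'\le S$. Since $S$ is uniform and independent of
$(U,U')$, the first event has probability $\E_z(U'-U)_+$. Since $U'$ is
uniform and independent of $(S,S')$, the second has probability
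$\E_z(U-U')_+$. These sum to $\E_z|U-U'|$. Integrating over $z$ proves the
last statement.
\end{proof}

\section{Proofs for Section~\ref{sec:inv}}

\begin{lemma}[Monotonicity for the effective order]
\label{lem:mono}
For every monotone Borel $f:\cX\to\R$ there is an $m$-null Borel set $N$
such that $f(x)\le f(y)$ whenever $x,y\notin N$ and $x\preceq_*y$.
\end{lemma}

\begin{proof}
For $q\in\Q$, the set $D_q=\{f<q\}$ is a Borel down-set. Choose
$C_{q,n}\in\cC$ with $m(C_{q,n}\triangle D_q)<2^{-n}$, and put
$\widetilde D_q=\liminf_nC_{q,n}$. Members of $\cC$ are down-sets for
$\preceq_*$, so $\widetilde D_q$ is one too. By the Borel--Cantelli lemma,
$N=\bigcup_q(D_q\triangle\widetilde D_q)$ is null. If $x,y\notin N$ and
$x\preceq_*y$, then $y\in D_q$ implies $x\in D_q$ for every $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Apply Lemma~\ref{lem:mono} to embeddings of the two extensions. Outside a
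null set $N$, both extend $\preceq_*$. For $x\notin N$, therefore,
\[
 \{y:y\prec x\}\triangle\{y:y\prec'x\}\subseteq\{y:(x,y)\in J^*\}\cup N .
\]
Almost surely the observation is outside $N$ and $\eta_z(N)=0$, which gives
$|U-U'|\le\Delta^*$.

For $C\in\cC$, let $\preceq^C$ be $\preceq^g$ with
$g=\one_{\cX\setminus C}$, and let $\cE^0$ consist of these orders. Both
$g$ and $h_0$ are nondecreasing along $\preceq_*$, the latter because
$\{h_0<q\}\in\cC$ for rational $q$. So the preceding bound holds everywhere
for members of $\cE^0$.

Fix $z$ and $x$, and put $a=\eta_z\{y:y\prec_*x\}$. By the definition of
$\preceq_*$,
\[
 \bigcap_{C\in\cC,\ x\in C}C=\{y:y\preceq_*x\},
 \qquad
 \bigcup_{C\in\cC,\ x\notin C}C=\{y:x\npreceq_*y\}.
\]
The second set has $\eta_z$-measure $a+\Delta^*$. Since $\cC$ is countable
and closed under finite unions and intersections, for each $\eps>0$ it
contains $C\ni x$ and $C'\not\ni x$ with
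\[
 \eta_z(C\setminus\{x\})\le a+\eps,\qquad \eta_z(C')\ge a+\Delta^*-\eps .
\]
The strict predecessors of $x$ lie in $C\setminus\{x\}$ under $\preceq^C$,
and they include $C'$ under $\preceq^{C'}$. The two outputs thus differ by
at least $\Delta^*-2\eps$.
\end{proof}

\begin{lemma}[Rectangles and reversals]
\label{lem:rect}
For admissible $\preceq,\preceq'$, the set $R_{\preceq,\preceq'}$ is a
countable union of incomparable rectangles. Conversely, every incomparable
rectangle is contained in such a set.
\end{lemma}

\begin{proof}
If $h,h'$ are embeddings of the two orders, then
\[
 R_{\preceq,\preceq'}=\bigcup_{q,q'\in\Q}
 \{h<q,\ h'>q'\}\times\{h>q,\ h'<q'\},
\]
and this set lies in $J$.

Now let $A\times B$ be an incomparable rectangle. The set $\down A$ is
analytic, because the order has Borel graph, and it is disjoint from
$C_0:=B$. Suppose that $C_n$ is Borel and disjoint from $\down A$. Then
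$\up C_n$ is analytic and, by transitivity, disjoint from $\down A$.
Disjoint analytic sets can be separated by a Borel set
\citep[Theorem~14.7]{kechris}, so there is a Borel
$C_{n+1}\supseteq\up C_n$ disjoint from $\down A$. The union
$C=\bigcup_nC_n$ is a Borel up-set that contains $B$ and misses $A$. The
extension $\preceq^g$ with $g=\one_C$ puts all of $A$ before all of $B$.
Exchanging $A$ and $B$ gives the second extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $k$-th output depends on the component orders only through the $k$-th
one, and $\cI$ is countable. Hence (iii) says that $U_k=U_k'$ a.s.\ for all
$k$ and all $\preceq,\preceq'\in\cE_k$. By Theorem~\ref{thm:range}, this is
equivalent to (i). By Lemma~\ref{lem:dg}, it is also equivalent to
$M_k(R_{\preceq,\preceq'})=0$ for all such $k,\preceq,\preceq'$. By
Lemma~\ref{lem:rect}, this holds exactly when every incomparable rectangle
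is $M_k$-null, which is (ii). Finally, (iii)$\Leftrightarrow$(iv) is
\citet[Lemma~3.1]{cm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
Since $\E(\Delta-\Delta^*)=M(J\setminus J^*)$, we must show that
$J\setminus J^*$ is $M$-null. In case (i), apply Lemma~\ref{lem:mono} to
every $f_n$. The orders $\preceq_p$ and $\preceq_*$ then agree outside an
$m$-null subset of $\cX$, which suffices.

Suppose that almost every $\eta_z$ is dominated by $\sigma$. Then
$m\ll\sigma$, and $\{dm/d\sigma=0\}$ is $m$-null, hence $\eta_z$-null for
almost every $z$. Thus $\eta_z\ll m$ for almost every $z$, and
$M\ll m\otimes m$.

In case (ii), put $a(y)=m(\down y)$ and $a_*(y)=m\{x:x\preceq_*y\}$, so
that $a\le a_*$. Fix $\eps>0$, and for integers $i\ge0$ define the Borel
sets
\[
 B_i=\{i\eps\le a_*<(i+1)\eps\},\qquad
 N_i=\{y\in B_i:m(B_i\cap\down y)=0\}.
\]
By Fubini's theorem almost every pair in $N_i^2$ is incomparable, so
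$m(N_i)=0$. Let $y\in B_i\setminus N_i$, and let $N$ be the null set given
by Lemma~\ref{lem:mono} for the indicator of $\cX\setminus\down y$. Choose
$y'\in(B_i\cap\down y)\setminus N$. Every $x\notin N$ with $x\preceq_*y'$
belongs to $\down y$, and so
\[
 a(y)\ge a_*(y')\ge a_*(y)-\eps .
\]
It follows that $a=a_*$ $m$-a.e. The graphs of $\preceq_p$ and $\preceq_*$
are nested and have the same $(m\otimes m)$-measure. Hence $J\setminus J^*$
is null for $m\otimes m$, and therefore for $M$.

For the last statement, one direction is case (ii). Conversely, $\Delta=0$
implies $\Delta^*=0$. It also excludes an essential antichain $C$, since
$M\ll m\otimes m$ and Jensen's inequality would give
$\E\Delta=M(J)\ge M(C^2)\ge m(C)^2>0$.
\end{proof}

\section{Proofs for Section~\ref{sec:sens}}

We prove the finite results first. Throughout, $t\ge2$ and
$\ell:=\log_2(4t)\ge3$.

\begin{lemma}[Posets with few comparable pairs]
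\label{lem:sparse}
Let $W$ be a poset with $r\ge1$ elements and fractional dimension at most
$t$. Suppose that $|\down x|\le r/30$ for every $x\in W$. Then for every
linear extension $L$ there is a linear extension $L'$ with
$\dist(L,L')\ge r^2/(160\ell)$.
\end{lemma}

\begin{proof}
The hypothesis forces $r\ge30$. Let $S$ and $T$ be the first and the last
$\lceil r/3\rceil$ elements of $L$. Let $L^*$ be a random extension
witnessing the bound on fractional dimension, and let $A$ consist of its
first $\lfloor r/2\rfloor$ elements. If $x$ precedes $y$ in $L^*$, then
$x\in A$ or $y\notin A$. So every incomparable pair satisfies
\[
 \Pr(x\in A)+\Pr(y\notin A)\ge1/t .
\]
Either $\Pr(x\in A)\ge1/(2t)$ for all $x\in T$, or this fails for some
$x\in T$. In the second case $\Pr(y\notin A)\ge1/(2t)$ for all
$y\in S\setminus\down x$, and there are at least $r/3-r/30=3r/10$ such $y$.
We then reverse the partial order, $L$ and $L^*$, exchange $S$ with $T$,
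and replace $A$ by its complement. This preserves distances, and the
hypothesis on $|\down x|$ will not be used again.

In either case, $A$ is an initial segment of $L^*$ with
$|W\setminus A|\ge(r-1)/2$, and there is $T'\subseteq T$ with
\[
 s:=|T'|\ge3r/10,\qquad p_x:=\Pr(x\in A)\ge1/(2t)\quad(x\in T').
\]
Put $b=r/(20\ell)$.

Suppose first that $|A\cap T|>b$ for some outcome. The number of elements
outside $A\cup T$ is at least $(r-1)/2-(r+2)/3=(r-7)/6\ge r/8$. Each of
them precedes $A\cap T$ in $L$ and follows it in $L^*$. For that outcome,
$\dist(L,L^*)\ge br/8=r^2/(160\ell)$.

Otherwise $|A\cap T|\le b$ always. Take independent copies $A_1,A_2,\dots$
of $A$, and put $f(x)=\min\{i:x\in A_i\}$, with $\min\varnothing=\infty$.
The $A_i$ are down-sets, so $f$ is monotone. Sorting by $f$, with ties
broken by $L$, gives a linear extension $L'$. On $T'$ the function $f$ is
a.s.\ finite, and each of its level sets there has at most $b$ elements.
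Thus at most $s(b-1)/2$ unordered pairs in $T'$ are tied.

Group the elements of $T'$ by the value of $\lfloor\log_2(1/p_x)\rfloor$.
There are at most $\ell$ groups, so by the Cauchy--Schwarz inequality at
least $(s^2/\ell-s)/2$ unordered pairs lie within a group. For such a pair,
written so that $y<_Lx$, consider the first $A_i$ that meets $\{x,y\}$.
Since $p_y\le2p_x$,
\[
 \Pr\bigl(f(x)\le f(y)\bigr)
 =\frac{p_x}{\Pr(x\in A\text{ or }y\in A)}
 \ge\frac{p_x}{p_x+p_y}\ge\frac13 .
\]
On this event the pair is either tied or reversed. Hence
\[
 \E\dist(L,L')\ge\frac{s^2/\ell-s}{6}-\frac{s(b-1)}2
 \ge\frac s2\Bigl(\frac{s}{3\ell}-b\Bigr)
 \ge\frac{3r}{20}\cdot\frac{r}{20\ell}\ge\frac{r^2}{160\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
Put $K=1120\ell$. Let $L$ be any total order on $P$ along which $|\down x|$
is nondecreasing; it is a linear extension. We show by induction on $n=|P|$
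that some linear extension $L'$ has $\inc(P)\le K\dist(L,L')$. The case
$n=0$ is trivial.

\emph{Reduction to one step.}
List $P$ from the top of $L$, as $x_1>_Lx_2>_L\dots>_Lx_n$, and put
\[
 c_j=n-|\down x_j|,\qquad g_j=c_j-(j-1).
\]
The sequence $c_j$ is nondecreasing, and $g_j$ counts the indices $i>j$ for
which $x_i$ is incomparable with $x_j$.

Let $A$ be a down-set with nonempty complement $B$. Let $\inv(A)$ count the
pairs $(a,b)\in A\times B$ with $b<_La$; all these pairs are incomparable.
Classifying the incomparable pairs not contained in $A$ by whether their
$L$-larger member lies in $A$ or in $B$, we get
\begin{equation}
\label{eq:loss}
 \inc(P)-\inc(A)=\inv(A)+\sum_{x_j\in B}g_j .
\end{equation}
For $x\in A$ the set $\down x$ is the same in $A$ as in $P$. The induction
hypothesis therefore applies to $L|_A$ and gives an extension $L_A'$. If
$L'$ consists of $L'_A$ followed by a linear extension $L_B'$ of $B$, then
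$L'$ is a linear extension of $P$ and
\[
 \dist(L,L')=\dist(L|_A,L_A')+\inv(A)+\dist(L|_B,L_B').
\]
So it suffices to find $A$ and $L_B'$ with
\begin{equation}
\label{eq:goal}
 \inc(P)-\inc(A)\le K\bigl(\inv(A)+\dist(L|_B,L_B')\bigr).
\end{equation}

\emph{Choice of the window.}
If $c_1=0$, take $B=\{x_1\}$, for which the left side is zero. Otherwise
let $r$ be the largest index with $c_r\ge3r-2$. Since $c_r\le n-1$, we have
$n\ge3r-1\ge2r$. For $j>r$, maximality gives $c_j\le3(j-1)$, and so
$g_j\le2(j-1)$. For $j\le r$ we have $g_j\le c_{r+1}\le3r$. Also, $j-1$ is
the number of elements above $x_j$ in $L$, so
\[
 \sum_{x_j\in B}(j-1)=\inv(A)+\binom{|B|}2 .
\]
Substituting in \eqref{eq:loss}, we obtain for every choice of $A$
\begin{equation}
\label{eq:cost}
 \inc(P)-\inc(A)\le3\inv(A)+|B|^2+3r^2 .
\end{equation}
Let $W=\{x_r,\dots,x_{2r-1}\}$, which has $r$ elements.

\emph{Case 1: some $x\in W$ has $|W\cap\down x|>r/30$.}
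Take $A=\down x$. Then
\[
 3r-2\le c_r\le|B|\le c_{2r}<6r .
\]
At most $2r-2$ elements of $B$ have index below $2r$, because $x\notin B$.
So at least $r$ elements of $B$ precede all of $W$ in $L$, and
$\inv(A)\ge r^2/30$. By \eqref{eq:cost},
\[
 \inc(P)-\inc(A)\le3\inv(A)+39r^2\le1173\inv(A)\le K\inv(A).
\]

\emph{Case 2: every $x\in W$ has $|W\cap\down x|\le r/30$.}
Take $B=\{x_1,\dots,x_{2r-1}\}$. Then $\inv(A)=0$, and the right side of
\eqref{eq:cost} is at most $7r^2$. The window $W$ is an initial segment of
$L|_B$. Reordering it by Lemma~\ref{lem:sparse} gives a linear extension
$L_B'$ with $\dist(L|_B,L_B')\ge r^2/(160\ell)=7r^2/K$.

In both cases \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rr}]
Each parameter in the list is at most the next, so Theorem~\ref{thm:rr}
gives the lower bound. \citet[Section~2]{bk} construct, for every
sufficiently large multiple $r$ of $3$, a poset with at most $r\log r$
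elements and reversal ratio at most $27/\log r$. For large $d$ we can choose
such an $r$ with $r\log r\le d$ and $\log r\ge0.9\log d$.
\end{proof}

\begin{lemma}[Weighted reversals]
\label{lem:weighted}
Let $P$ be a finite poset of fractional dimension at most $t$, with weights
$w_a\ge0$. There are linear extensions $L,L'$ such that
\[
 \sum_{\{a,b\}\ \mathrm{incomparable}}w_aw_b
 \le1120\,\ell\sum_{a<_Lb,\ b<_{L'}a}w_aw_b .
\]
\end{lemma}

\begin{proof}
There are finitely many pairs $L,L'$, so by continuity and homogeneity we
may take the weights to be positive integers. Replace each $a$ by a chain
of $w_a$ elements, with different chains compared as in $P$. The new poset
$\widehat P$ has fractional dimension at most $t$, since extensions of $P$
lift to it, and $\inc(\widehat P)$ is the left side. Take two extensions of
$\widehat P$ at distance $\led(\widehat P)$. Restrict both to one
representative of each chain, chosen uniformly and independently. This
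gives extensions $L,L'$ of $P$ for which the sum on the right has
expectation $\led(\widehat P)$. Now apply Theorem~\ref{thm:rr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
The upper bounds follow from $|U-U'|\le\Delta$.

\emph{Discretization.}
Enumerate $\Q$ as $q_1,q_2,\dots$, and put $\phi_N(u)=\#\{i\le N:q_i<u\}$.
The map $\pi_N=(\phi_N\circ f_1,\dots,\phi_N\circ f_d)$ is Borel and
order-preserving from $\cX$ to the grid $\Gamma_N=\{0,\dots,N\}^d$. The sets
\[
 J^{(N)}=\{(x,y):\pi_Nx\text{ and }\pi_Ny\text{ are incomparable}\}
\]
increase to $J$. A linear extension $L$ of $\Gamma_N$ lifts to the
admissible extension $\preceq^g$, where $g(x)$ is the $L$-rank of $\pi_Nx$.
If two extensions of $\Gamma_N$ reverse $(\pi_Nx,\pi_Ny)$, their lifts
reverse $(x,y)$.

Let $L_i$ sort $\Gamma_N$ by the $i$-th coordinate, with ties broken by a
fixed linear extension. Every incomparable pair occurs in both orders among
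$L_1,\dots,L_d$, so $\Gamma_N$ has fractional dimension at most $d$.

\emph{The lower bound in (i).}
Let $R_{ij}$ be the reversal set of the lifts of $L_i$ and $L_j$. For
$(x,y)\in J^{(N)}$, the number $s$ of lifts that put $x$ before $y$
satisfies $1\le s\le d-1$. Thus $(x,y)$ belongs to $s(d-s)\ge d-1$ of the
$d(d-1)$ sets $R_{ij}$ with $i\ne j$. Some $R_{ij}$ therefore has
$M(R_{ij})\ge M(J^{(N)})/d$. Apply Lemma~\ref{lem:dg} and let $N\to\infty$.

\emph{The lower bound in (ii).}
Apply Lemma~\ref{lem:weighted} to $\Gamma_N$ with $t=d$ and
$w_a=\eta_z\{\pi_N=a\}$. The reversal set $R$ of the two lifts satisfies
\[
 \tfrac12(\eta_z\otimes\eta_z)(J^{(N)})
 \le1120\log_2(4d)\,(\eta_z\otimes\eta_z)(R).
\]
Again apply Lemma~\ref{lem:dg} and let $N\to\infty$.

\emph{Sharpness in (ii).}
For large $d$, the proof of Corollary~\ref{cor:rr} supplies a poset $P$ with
$n\le d$ elements and reversal ratio at most $30/\log d$. The map
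$x\mapsto\down x$ embeds it in the subsets of a set of $d$ edges. Under the
uniform law on the image, $\E\Delta=2\inc(P)/n^2$, while Lemma~\ref{lem:dg}
gives $\E|U-U'|\le2\led(P)/n^2$.

\emph{Sharpness in (i).}
The uniform law on two incomparable points has $\Delta=1/2$, and its two
orders give $|U-U'|=1/2$. So the upper bound is attained.

For the lower bound, order $\cX=\{0,\dots,N+1\}^d$ coordinatewise. Let the
history $z=(y,i)$ be uniform on $\{1,\dots,N\}^d\times\{1,\dots,d\}$. Let
$a_i(y)$ have $i$-th coordinate $y_i+1$ and all other coordinates $0$. Let
$b_i(y)$ have $i$-th coordinate $y_i-1$ and all other coordinates $N+1$.
The points $a_i(y),y,b_i(y)$ are pairwise incomparable. For $0<\eps<1/2$,
let $\eta_z$ give them masses $\eps$, $1-2\eps$ and $\eps$. Then
$\E\Delta\ge4\eps(1-2\eps)$.

Fix a linear extension $\preceq$, and define subsets of $\{1,\dots,N\}^d$ by
\[
 E_i=\{y:y\prec a_i(y)\},\qquad F_i=\{y:b_i(y)\prec y\},\qquad
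 G_i=E_i\cup F_i .
\]
We show that the $G_i$ are nearly disjoint. Let $i\ne j$. Since
$a_i(y)\preceq_pb_j(y)$, we have $E_i\cap F_j=\varnothing$. If
$y,y'\in E_i$ and $y_i<y_i'$, then $y\prec a_i(y)\preceq_py'$. If
$y,y'\in F_i$ and $y_i<y_i'$, then $y\preceq_pb_i(y')\prec y'$.
Consequently, two points of $E_i\cap E_j$ cannot have $y_i<y_i'$ and
$y_j>y_j'$, and the same holds for $F_i\cap F_j$. The projection of either
set to coordinates $i,j$ is thus a chain in $\{1,\dots,N\}^2$, and has
fewer than $2N$ points. Hence $\Pr(G_i\cap G_j)\le4/N$. By Bonferroni's
inequality,
\begin{equation}
\label{eq:bad}
 \frac1d\sum_{i=1}^d\Pr(G_i)\le\frac1d\Bigl(1+\binom d2\frac4N\Bigr)
 \le\frac1d+\frac{2d}N .
\end{equation}

Let $U^0$ be the output obtained by ordering the support of each $\eta_z$
as $a_i(y),y,b_i(y)$. If $y\notin G_i$, then $U=U^0$ at the history
$(y,i)$. At every history, $\E_z|U-U^0|\le2\eps$. Indeed, if $\preceq$
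leaves $y$ in the middle, only the two points of mass $\eps$ can move. If
it puts $y$ first, the outputs at $y$ and $b_i(y)$ move by at most $\eps$,
and the remaining point has mass $\eps$. The case in which $y$ is last is
symmetric.

By \eqref{eq:bad} and the triangle inequality through $U^0$, any two
extensions satisfy
\[
 \E|U-U'|\le4\eps\Bigl(\frac1d+\frac{2d}N\Bigr)
 \le\frac{1/d+2d/N}{1-2\eps}\,\E\Delta .
\]
Letting $N\to\infty$ and $\eps\to0$ shows that $1/d$ cannot be increased.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
In either case Theorem~\ref{thm:sens} gives two extensions with
$\E|U-U'|>2\delta$. The event $H=\{U>U'\}$ depends only on the data, so
$d\mu/d\nu=1+\one_H-\nu(H)$ defines an input law with density at most $2$.
Since $\E(U-U')=0$,
\[
 \int_0^1\bigl[\Pr\nolimits_\mu(U>c)-\Pr\nolimits_\mu(U'>c)\bigr]\,dc
 =\E_\mu(U-U')=\E(U-U')_+=\tfrac12\E|U-U'|>\delta .
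\]
The integrand therefore exceeds $\delta$ for some $c\in(0,1)$.
\end{proof}

\end{document}
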